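\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{A Short Proof that the Cutting Plane Method\\ is Polynomial for Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, V\'egh and Vempala gave a cutting plane algorithm that finds a minimum-cost perfect matching in $O(n\log n)$ iterations and whose intermediate optima are all half-integral. Their convergence proof simulates the algorithm by an auxiliary primal-dual matching procedure. We give a short, self-contained proof that needs no such procedure. It compares two consecutive dual solutions and applies Hall's theorem to the sets on which they differ. We also correct the rule for breaking ties: perturbing the costs by powers of $1/2$ does not always make the intermediate optima unique.
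\end{abstract}

\section{Introduction}

The cutting plane method \cite{DFJ,Gomory} attacks an integer program through a sequence of linear programs (LPs). It begins with a relaxation. While the optimum is fractional, it adds valid inequalities that this optimum violates, perhaps discards some older ones, and solves again. Polynomial bounds on the number of rounds are rare, even for problems that other methods solve in polynomial time.

Minimum-cost perfect matching is a natural test case. For a graph $G=(V,E)$ on $n$ vertices, write $\delta(S)$ for the set of edges with exactly one end in $S\subseteq V$. The \emph{bipartite relaxation} has the constraints
\[
x(\delta(v))=1\quad(v\in V),\qquad x\ge 0.
\]
Edmonds \cite{Edmonds} proved that one obtains the convex hull of the perfect matchings by adding the \emph{blossom inequalities}
\[
x(\delta(S))\ge 1\qquad(|S|\text{ odd},\ 3\le |S|\le n-3).
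\]
These can be separated in polynomial time \cite{PR}, and they perform well as cutting planes in experiments \cite{GH}. Chandrasekaran, V\'egh and Vempala \cite{CVV} found a rule for adding and discarding them under which $O(n\log n)$ rounds suffice. Their algorithm takes a few lines to state, but its analysis is long. This paper gives a short analysis of the same rule. The only results it relies on are basic LP theory and Hall's theorem.

\subsection{Main result}

Throughout, $G$ has a perfect matching, its edges are $e_1,\dots,e_m$ in an arbitrary order, and $c:E\to\Z$ is a cost function. The perturbed cost is $\tilde c(e_i)=c(e_i)+2^{-i}$. A family of sets is \emph{laminar} if any two of its members are disjoint or nested. A vector on the edges of a graph is \emph{proper-half-integral} if each component of its support is either a single edge of value $1$ or an odd cycle with all values $1/2$. We call the latter the \emph{cycles} of the vector, and write $\odd(x)$ for the number of cycles of $x$.

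\begin{theorem}[\cite{CVV}]\label{thm:main}
The cutting plane method can be implemented so that it returns the perfect matching of minimum $\tilde c$-cost, which also has minimum $c$-cost, and so that the following hold.
\begin{enumerate}[(i)]
\item The constraints of each intermediate LP are those of the bipartite relaxation together with the blossom inequalities of a laminar family.
\item Each intermediate LP has exactly one optimal solution, and this solution is proper-half-integral.
\item There are at most $1+\frac n4\ln n=O(n\log n)$ iterations.
\item The inequalities for the next iteration are identified by solving one further LP, whose size is that of the current LP up to a constant factor.
\end{enumerate}
\end{theorem}

The uniqueness in (ii) needs care. In \cite{CVV} the objective of the LPs is $\tilde c$ itself. Section~\ref{sec:unique} gives a graph on eight vertices in which even the bipartite relaxation has several $\tilde c$-optimal solutions, so further tie-breaking cannot be avoided. We use the objective
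\[
w(e_i)=\tilde c(e_i)+\eta\,3^{-i},\qquad\text{where}\quad \eta=2^{-m}\,((2n)!)^{-2}.
\]
The extra term has polynomial length and only breaks ties: every intermediate solution is also $\tilde c$-optimal in its LP.

\subsection{Related work}

The closest work is \cite{CVV}, and we take a good deal from it. The algorithm is theirs. So is the plan for bounding the number of iterations: the number of cycles never grows, and while it stays constant the new cuts lie in outer sets and are never discarded. The dual move in Lemma~\ref{lem:intact} is a version of theirs, and the idea of comparing how many dual values go up and down appears there for a single minimal blossom.

Three parts of their proof are replaced. Their theory of consistent dual solutions gives way to the single inequality~\eqref{eq:key}. Their half-integral primal-dual procedure, its analysis, and the proof that it reproduces the solutions of the LPs give way to the count in Lemma~\ref{lem:count}. Finally, uniqueness and half-integrality now come together from Lemma~\ref{lem:sparse}.

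Chen, Cheung, Kielstra and Winn \cite{CCKW} pass to a perturbation by powers of a small number and emulate it by solving more LPs. For convergence they rely on \cite{CVV}. Ahn, Park, Chertkov and Shin \cite{APCS} solve the matching problem with $O(n^2)$ half-integral LPs on contracted graphs, and their proof also runs an auxiliary primal-dual algorithm. An earlier simplex-based method of Bunch \cite{Bunch} is discussed in \cite{CVV}.

Some other ingredients are classical. Nested odd cycles of tight edges are the blossoms of Edmonds' algorithm \cite{Edmonds}, in the form used by Schrijver \cite[Chapter~26]{Schrijver}. Half-integrality of the bipartite relaxation is due to Balinski \cite{Balinski}. The link between the cycles of a fractional matching and the vertices missed by an integral one goes back to Uhry \cite{Uhry} and Balas \cite{Balas}. We prove what we need of all this.

\subsection{Selecting cuts with the dual}\label{sec:select}

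Let $\V$ be the family of one-element subsets of $V$, and let $\F$ be a laminar family of odd sets with sizes between $3$ and $n-3$. A function $\Phi:\V\cup\F\to\R$ is taken to be zero on all other sets. Its \emph{load} on an edge $e$ is $\Phi[e]=\sum_{S:\,e\in\delta(S)}\Phi(S)$. The intermediate LP and its dual are
\begin{align*}
(P_\F)\qquad&\min\big\{w^Tx:\ x\ge0,\ \ x(\delta(v))=1\ (v\in V),\ \ x(\delta(S))\ge1\ (S\in\F)\big\},\\
(D_\F)\qquad&\max\Big\{\sum_{S\in\V\cup\F}\Pi(S):\ \Pi[e]\le w(e)\ (e\in E),\ \ \Pi(S)\ge0\ (S\in\F)\Big\}.
\end{align*}
Both have optimal solutions, because $P_\F$ is feasible and bounded. An edge $e$ is \emph{$\Pi$-tight} if $\Pi[e]=w(e)$.

A cut will be kept when its dual value is positive, and the dual optimum will be chosen close to the previous one. Following \cite{CVV}, call an optimal solution $\Pi$ of $D_\F$ \emph{$\Gamma$-extremal} if no other optimal solution has a smaller value of
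\[
h(\Pi)=\sum_{S\in\V\cup\F}\frac{|\Pi(S)-\Gamma(S)|}{|S|}.
\]
Given an optimum $x$ of $P_\F$, one LP finds such a solution. It minimizes $\sum_S r(S)/|S|$ subject to the constraints of $D_\F$, the equation $\sum_S\Pi(S)=w^Tx$, and $-r\le\Pi-\Gamma\le r$. Like $D_\F$, it has $O(n)$ variables and $m+O(n)$ constraints.

\subsection{The algorithm}

This is Algorithm C-P-Matching of \cite{CVV}, run with the cost $w$.

\begin{enumerate}
\item Let $\F=\emptyset$ and $\Gamma=0$.
\item Compute an optimum $x$ of $P_\F$. If $x$ is integral, return it.
\item Compute a $\Gamma$-extremal optimum $\Pi$ of $D_\F$, and let $\cH=\{S\in\F:\Pi(S)>0\}$.
\item For each cycle $C$ of $x$, form the \emph{new set} $\hat C$ from $V(C)$ by adding the vertices of all members of $\cH$ that meet $V(C)$. Let $\F^+$ consist of $\cH$ and the new sets.
\item Replace $(\F,\Gamma)$ by $(\F^+,\Pi)$ and go to Step 2.
\end{enumerate}
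For the analysis we define $\Pi$, $\cH$ and $\F^+$ in the last iteration as well.

\subsection{Overview of the analysis}

Every set in $\F$ is an odd cycle of smaller sets, joined by tight edges. The tie-breaking forces the tight edges to be sparse: after contraction, each component contains at most one cycle, and that cycle is odd. On such a graph the degree equations have at most one solution, and a nonnegative solution is half-integral.

For convergence, the cycles of the previous primal solution correspond to the nodes missed by a $\Gamma$-tight matching. Roughly speaking, call a set negative if its dual value falls when we pass from $\Gamma$ to $\Pi$. Each edge of the old matching either stays tight or can be charged to a negative set. By extremality, the negative sets satisfy Hall's condition with one neighbor to spare. Hence there is a $\Pi$-tight matching that misses no more nodes than the old one, and the spare neighbor lets us keep a chosen node unmatched.

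\section{Critical pairs}

For $U\in\F\cup\{V\}$, the \emph{children} of $U$ are the maximal members of $\V\cup\F$ properly contained in $U$. They partition $U$. Children of the same set are \emph{siblings}, and the children of $V$ are the \emph{top sets}. Let $G_U(\F,\Pi)$ be the graph whose nodes are the children of $U$ and whose edges are the $\Pi$-tight edges between different children. It may have parallel edges, and two parallel edges count as an even cycle.

We call $(\F,\Pi)$ a \emph{critical pair} if $\Pi$ is feasible for $D_\F$ and
\begin{enumerate}[(C1)]
\item for every $S\in\F$, the graph $G_S(\F,\Pi)$ has a Hamiltonian cycle $C_S$;
\item $\Pi(S)>0$ for every $S\in\F$ that is not a top set.
\end{enumerate}
The cycle $C_S$ is odd, since $S$ and its children are odd sets. Thus, if any one child is set aside, the others can be \emph{paired along $C_S$}.

For $\Phi:\V\cup\F\to\R$ and $u\in S\in\V\cup\F$, put
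\[
\Phi\tot{S}=\sum_{T\subseteq S}\Phi(T),\qquad \Phi\tot{S,u}=\sum_{T:\ u\in T\subseteq S}\Phi(T).
\]
If an edge $uv$ joins siblings $A\ni u$ and $B\ni v$, then
\begin{equation}\label{eq:load}
\Phi[uv]=\Phi\tot{A,u}+\Phi\tot{B,v}.
\end{equation}

\begin{lemma}\label{lem:matching}
Let $(\F,\Pi)$ be critical and let $u\in S\in\V\cup\F$. Then $S\setminus\{u\}$ has a perfect matching $M_{S,u}$ of $\Pi$-tight edges such that, for every $\Phi:\V\cup\F\to\R$,
\[
\sum_{e\in M_{S,u}}\Phi[e]=\Phi\tot{S}-\Phi\tot{S,u}.
\]
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S=\{u\}$, take the empty matching. Otherwise let $A_0$ be the child containing $u$, and pair the other children along $C_S$. Put $u_{A_0}=u$, and for any other child $A$ let $u_A\in A$ be the end of its pairing edge. Let $M_{S,u}$ consist of the pairing edges and all the matchings $M_{A,u_A}$. By \eqref{eq:load} and induction, its total load is
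\[
\sum_{A\ne A_0}\Phi\tot{A,u_A}+\sum_A\big(\Phi\tot{A}-\Phi\tot{A,u_A}\big)
=\sum_A\Phi\tot{A}-\Phi\tot{A_0,u}=\Phi\tot{S}-\Phi\tot{S,u}.\qedhere
\]
\end{proof}

We need two properties of $w$. They are checked in Section~\ref{sec:unique}.

\begin{lemma}\label{lem:generic}
\begin{enumerate}[(a)]
\item Distinct vectors in $\{0,1,2\}^E$ have distinct $w$-costs.
\item Every $w$-optimal vertex of the feasible region of $P_\F$ is also $\tilde c$-optimal.
\end{enumerate}
\end{lemma}

\section{Main lemmas and proof of the theorem}

We state three lemmas and deduce the theorem from them. They are proved in Sections~\ref{sec:half}, \ref{sec:dual} and~\ref{sec:conv}, respectively. The first describes the primal solutions that are complementary to a critical pair.

\begin{lemma}\label{lem:half}
Let $(\cH,\Pi)$ be critical. Suppose that $x\ge0$ is supported on $\Pi$-tight edges and that $x(\delta(S))=1$ for all $S\in\V\cup\cH$. Then $x$ is the only vector with these properties. Both $x$ and its restriction $x^*$ to $G^*=G_V(\cH,\Pi)$ are proper-half-integral. The cycles $C$ of $x$ are in bijection with the cycles $C^*$ of $x^*$, and the nodes of $C^*$ are the top sets that meet $V(C)$.
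\end{lemma}

The second compares consecutive duals. Call $S\in\V\cup\F$ \emph{intact} if $\Pi(T)=\Gamma(T)$ for all $T\subsetneq S$. Singletons are intact, and so is every member of $\F$ contained in an intact set.

\begin{lemma}\label{lem:intact}
Let $(\F,\Gamma)$ be critical and let $\Pi$ be $\Gamma$-extremal. Then every $S\in\F$ with $\Pi(S)>0$ is intact.
\end{lemma}

When $(\F,\Gamma)$ is critical, \eqref{eq:load} and (C2) give the following.
\begin{equation}\label{eq:inside}
\text{If $S\in\F$ is intact, then $C_S$ is $\Pi$-tight, and every $T\in\F$ with $T\subsetneq S$ lies in $\cH$.}
\end{equation}

\begin{corollary}\label{cor:invariant}
In every iteration, $x$ is the unique optimum of $P_\F$, it is proper-half-integral, and it violates the blossom inequality of every new set. The pairs $(\cH,\Pi)$ and $(\F^+,\Pi)$ are critical.
\end{corollary}
\begin{proof}
In the first iteration $\cH=\emptyset$, so $(\cH,\Pi)$ is critical. In a later iteration $(\F,\Gamma)$ is critical by induction, so $(\cH,\Pi)$ is critical by Lemma~\ref{lem:intact} and \eqref{eq:inside}. By complementary slackness, Lemma~\ref{lem:half} applies to every optimum of $P_\F$. Hence $x$ is unique and proper-half-integral, and $\hat C$ is the union of the nodes of $C^*$.

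It follows that the new sets are disjoint odd unions of top sets of $\cH$, so $\F^+$ is laminar. Moreover $x(\delta(\hat C))=0$, so neither $\hat C$ nor its complement is a singleton, and $3\le|\hat C|\le n-3$. The cycle $C^*$ gives (C1) for $\hat C$. Condition (C2) holds because the new sets are top sets of $\F^+$.
\end{proof}

The third lemma measures progress. Call a set $K\in\F$ \emph{$\ell$-outer} for $(\F,\Gamma)$ if some matching of $G_V(\F,\Gamma)$ misses exactly $\ell$ nodes and $K$ is one of them. The graph $G_V(\F^+,\Pi)$ arises from $G^*$ by contracting the cycles of $x^*$. In it, the edges of value $1$ in $x^*$ form a matching that misses precisely the new sets. Therefore
\begin{equation}\label{eq:new}
\text{every new set is $\odd(x)$-outer for $(\F^+,\Pi)$.}
\end{equation}

\begin{lemma}\label{lem:progress}
In an iteration after the first, let $K\in\F$ be $\ell$-outer for $(\F,\Gamma)$. Then $\odd(x)\le\ell$. If $\odd(x)=\ell$, then $K\in\cH$, and the top set of $\F^+$ containing $K$ is $\ell$-outer for $(\F^+,\Pi)$.
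\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:invariant} shows that the algorithm is a cutting plane method satisfying (i) and (ii). The LP required in (iv) was given in Section~\ref{sec:select}.

By \eqref{eq:new} and Lemma~\ref{lem:progress}, $\odd(x)$ never increases. Consider a run of $t$ consecutive iterations with $\odd(x)=\ell>0$. We claim that after each of them, every set created so far in the run belongs to $\F^+$ and is contained in an $\ell$-outer set. For the sets just created, this is \eqref{eq:new}. By induction, an older set $S$ belongs to $\F$ and is contained in an $\ell$-outer set $K\in\F$. Lemma~\ref{lem:progress} shows that $K\in\cH$ and that $K$ is contained in an $\ell$-outer set of $\F^+$. Then $S\in\cH$ by Lemma~\ref{lem:intact} and \eqref{eq:inside}, which proves the claim.

A new set is violated by $x$, so it is not already in $\F$. The family at the end of the run therefore has at least $t\ell$ members. It has at most $n/2$, since each member has at least three children. Hence $t\le n/(2\ell)$. Also $\ell\le n/3$, and $\ell$ is even because $n$ is even. Writing $\ell=2k$ and counting the last iteration, the total is at most
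\[
1+\sum_{1\le k\le n/6}\frac{n}{4k}\ \le\ 1+\frac n4\ln n.
\]

The output is a perfect matching that is $\tilde c$-optimal in a relaxation, by Lemma~\ref{lem:generic}(b). It thus has minimum $\tilde c$-cost. It also has minimum $c$-cost, because $c(M)=\lfloor\tilde c(M)\rfloor$ for every matching $M$.
\end{proof}

\section{Tight edges and half-integrality}\label{sec:half}

\begin{lemma}\label{lem:sparse}
Let $(\cH,\Pi)$ be critical and let $U\in\cH\cup\{V\}$. Then $G_U(\cH,\Pi)$ has no even cycle, and each of its components has at most one cycle.
\end{lemma}
\begin{proof}
Suppose not. If two distinct cycles share two nodes, their union contains three internally disjoint paths with common ends, and hence an even cycle. So the graph contains either an even cycle, or two odd cycles that are joined by a path, possibly of length zero, and are otherwise disjoint. Walk once around each cycle and twice along the path, if there is one. This gives a closed walk $f_1,\dots,f_{2k}$ of even length that visits each node at most twice and uses some edge exactly once.

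For an edge $f=uv$ between nodes $A\ni u$ and $B\ni v$, let $N_f=\{f\}\cup M_{A,u}\cup M_{B,v}$. This is a perfect matching of $A\cup B$ made of tight edges. By \eqref{eq:load} and Lemma~\ref{lem:matching}, its cost is $\Pi\tot{A}+\Pi\tot{B}$.

Let $a$ and $b$ be the sums of the incidence vectors of the $N_{f_j}$ over odd $j$ and over even $j$, respectively. Each visit to a node $A$ uses one odd and one even edge, and so contributes $\Pi\tot{A}$ to both $w^Ta$ and $w^Tb$. Hence $w^Ta=w^Tb$. Since no node is visited more than twice, $a,b\in\{0,1,2\}^E$. But $a$ and $b$ differ on an edge that the walk uses exactly once. This contradicts Lemma~\ref{lem:generic}(a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
The values of $x^*$ sum to $1$ at every node of $G^*$. So a component of its support that has a leaf is a single edge of value $1$. By Lemma~\ref{lem:sparse}, a component without a leaf is an odd cycle, and then all its values are $1/2$. Thus $x^*$ is proper-half-integral. The difference of two candidates for $x^*$ sums to zero at every node. Its support has no leaf, and so consists of disjoint odd cycles along which the signs alternate. Hence the difference is zero.

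Now undo the contractions one at a time, each time replacing a node $S\in\cH$ by its children. We check that $x$ stays uniquely determined and proper-half-integral on the edges between nodes. By Lemma~\ref{lem:sparse}, the only tight edges that appear in this step are those of $C_S$. The values on $\delta(S)$ are already known and $C_S$ is odd, so the equations at the children determine $x$ on $C_S$. There are two cases.
\begin{itemize}
\item All of $x(\delta(S))$ enters one child. Then $x$ is $1$ on the edges that pair the other children along $C_S$, and $0$ on the rest of $C_S$.
\item Two edges of value $1/2$ enter different children. Then $x$ is $1/2$ on the arc of even length between these children, $1$ on the edges that pair the remaining children along $C_S$, and $0$ on the rest of $C_S$.
\end{itemize}
In both cases no cycle is created, and a cycle through $S$ gains an even number of edges, all inside $S$. The lemma follows.
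\end{proof}

\section{Structure of extremal dual solutions}\label{sec:dual}

In this section and the next, $(\F,\Gamma)$ is critical, $\Pi$ is $\Gamma$-extremal, and $\Delta=\Pi-\Gamma$. Both duals are feasible, so $\Delta[e]\le0$ if $e$ is $\Gamma$-tight, and $\Delta[e]\ge0$ if $e$ is $\Pi$-tight. Applying Lemma~\ref{lem:matching} to $(\F,\Gamma)$ with $\Phi=\Delta$, we obtain
\begin{equation}\label{eq:key}
\Delta\tot{S}\le\Delta\tot{S,u}\qquad\text{for all }u\in S\in\V\cup\F.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:intact}]
Let $S\in\F$ have $\Pi(S)>0$. For a small $\eps>0$, define
\[
\Pi'(T)=\Pi(T)-\eps\Delta(T)\quad(T\subsetneq S),\qquad
\Pi'(S)=\Pi(S)+\eps\sum_{T\subsetneq S}\Delta(T),
\]
and let $\Pi'=\Pi$ elsewhere. The objective value is unchanged, and $\Pi'(S)\ge0$. On proper subsets of $S$ we have $\Pi'=(1-\eps)\Pi+\eps\Gamma$, so the constraints for the sets and edges inside $S$ hold. The load of an edge leaving $S$ at $u$ changes by $\eps(\Delta\tot{S}-\Delta\tot{S,u})$, which is at most $0$ by \eqref{eq:key}. No other load changes. Hence $\Pi'$ is optimal, and
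\[
0\le h(\Pi')-h(\Pi)\le-\eps\sum_{T\subsetneq S}|\Delta(T)|\Big(\frac1{|T|}-\frac1{|S|}\Big),
\]
where $T$ ranges over $\V\cup\F$. So $\Delta(T)=0$ for all $T\subsetneq S$.
\end{proof}

In particular,
\begin{equation}\label{eq:broken}
\text{if $S$ is not intact, then $\Delta(S)=-\Gamma(S)\le0$.}
\end{equation}
Call $S\in\V\cup\F$ \emph{positive}, \emph{neutral} or \emph{negative} according to the sign of $\Delta\tot{S}$. For an intact set, this is the sign of $\Delta(S)$.

\begin{lemma}\label{lem:signs}
\begin{enumerate}[(a)]
\item If a $\Gamma$-tight edge joins siblings $A$ and $B$, then $\Delta\tot{A}+\Delta\tot{B}\le0$.
\item A set that is not intact is negative and has a negative child.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $e$ be the edge. By \eqref{eq:key} and \eqref{eq:load}, $\Delta\tot{A}+\Delta\tot{B}\le\Delta[e]\le0$.

(b) Let $S$ be such a set, and use induction on $|S|$. If all children of $S$ were neutral, they would be intact by induction. Then $\Delta$ would vanish on the children and inside them, and $S$ would be intact. So some child is not neutral. By (a), applied to an edge of $C_S$ at this child, some child $A$ is negative. Pair the other children along $C_S$. Then (a) and \eqref{eq:broken} give $\Delta\tot{S}\le\Delta(S)+\Delta\tot{A}<0$.
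\end{proof}

The maximal intact sets partition $V$. Let $G^\circ$ be the graph with these sets as nodes and with the $\Pi$-tight edges between them as edges.

\begin{lemma}\label{lem:hall}
Let $X$ be a nonempty set of negative nodes of $G^\circ$, and let $Y$ be the set of their neighbors. Then every node in $Y$ is positive, and $|Y|>|X|$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $G^\circ$ between nodes $A$ and $B$. The function $\Delta$ vanishes on proper subsets of $A$ and of $B$. By \eqref{eq:broken}, it is at most $0$ on their proper supersets. Hence $0\le\Delta[e]\le\Delta(A)+\Delta(B)$. So every neighbor of a negative node is positive.

Raise $\Pi$ by a small $\eps>0$ on the members of $X$, and lower it by $\eps$ on the members of $Y$. No tight edge gains load. Every changed value moves toward $\Gamma$, so the sign constraints still hold and $h$ decreases. As $\Pi$ is $\Gamma$-extremal, this feasible solution cannot be optimal. The objective changes by $\eps(|X|-|Y|)$, so $|X|<|Y|$.
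\end{proof}

\section{Convergence}\label{sec:conv}

We use Hall's theorem \cite{Hall}: a bipartite graph has a matching that covers one side if every subset $X$ of that side has at least $|X|$ neighbors.

\begin{lemma}\label{lem:count}
Let $K\in\F$ be $\ell$-outer for $(\F,\Gamma)$. Then $G^\circ$ has a matching that either misses fewer than $\ell$ nodes, or misses exactly $\ell$ nodes, one of which is $K$.
\end{lemma}
\begin{proof}
A matching showing that $K$ is $\ell$-outer arranges the top sets into pairs and $\ell$ unpaired sets, with $K$ unpaired. As long as the arrangement contains a set $S$ that is not intact, put a negative child of $S$ in its place, and add the other children, paired along $C_S$. Lemma~\ref{lem:signs}(b) provides the child. We end with an arrangement of the nodes of $G^\circ$ into pairs and $\ell$ unpaired nodes. At every stage, each pair either has a negative member or consists of siblings joined by a $\Gamma$-tight edge.

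Consider a final pair with no negative member, and let $e$ be its $\Gamma$-tight edge. Both members are neutral by Lemma~\ref{lem:signs}(a), and both are intact. So $\Delta[e]=0$ by \eqref{eq:load}, and $e$ is $\Pi$-tight. These edges form a matching $M_0$ on neutral nodes of $G^\circ$.

By Lemma~\ref{lem:hall} and Hall's theorem, $G^\circ$ has a matching $M_1$ that matches the negative nodes into the positive nodes other than $K$. Then $M=M_0\cup M_1$ is a matching. It has one edge for each negative node and one for each pair without a negative member. So it has at least as many edges as there are pairs, and it misses at most $\ell$ nodes.

If $K$ is negative, then some unpaired set is negative at every stage. In this case $M$ has more edges than there are pairs, and it misses fewer than $\ell$ nodes. If $K$ is not negative, then it is intact by Lemma~\ref{lem:signs}(b). In this case $K$ is an unpaired node of $G^\circ$, and neither $M_0$ nor $M_1$ covers it.
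\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
By Lemma~\ref{lem:intact} and \eqref{eq:inside}, the graph $G^*=G_V(\cH,\Pi)$ arises from $G^\circ$ by expanding each node $S\in\F\setminus\cH$ into its children, and $C_S$ is then a cycle of $G^*$. Extend the matching of Lemma~\ref{lem:count} to a matching $M$ of $G^*$ as follows. In each expanded node $S$, set aside the child that the matching enters, or any child if $S$ is missed, and pair the others along $C_S$. This does not change the number of missed nodes.

By Lemma~\ref{lem:sparse}, the cycles of $x^*$ lie in different components of $G^*$. Each of these components has an odd number of nodes, since its nodes off the cycle are matched by edges of value $1$. So every matching of $G^*$ misses a node in each of them. Applied to $M$, this gives $\odd(x)\le\ell$.

Now suppose that $\odd(x)=\ell$. Then $M$ is a maximum matching, it misses exactly $\ell$ nodes, and each missed node lies in the component of a cycle of $x^*$. Moreover, the second alternative of Lemma~\ref{lem:count} holds.

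Assume that $K\notin\cH$. Then $K$ was expanded, and $M$ misses a node of $C_K$. The component of this node contains a cycle of $x^*$, which must be $C_K$ by Lemma~\ref{lem:sparse}. Hence $x(\delta(K))=0$, although $K\in\F$ and $x$ is feasible for $P_\F$. This contradiction shows that $K\in\cH$. So $K$ is a node of $G^*$, and $M$ misses it.

If $K$ lies on a cycle of $x^*$, then the top set of $\F^+$ containing $K$ is new, and \eqref{eq:new} finishes the proof. Otherwise $K$ is a top set of $\F^+$, and it is covered by the matching $N$ formed by the edges of value $1$ in $x^*$. Let $P$ be the component of $M\triangle N$ containing $K$. It is a path that starts at $K$ with an edge of $N$. Since $M$ is maximum, $P$ ends with an edge of $M$, at a node missed by $N$. All other nodes of $P$ are covered by $N$, so they lie off the cycles of $x^*$. Hence $N\triangle P$ is still a matching when these cycles are contracted. It has as many edges as $N$ and misses $K$. So $K$ is $\ell$-outer for $(\F^+,\Pi)$.
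\end{proof}

\section{Uniqueness and the perturbation}\label{sec:unique}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
(a) The vector $\tilde c/\eta$ is integral. So for $a\in\{0,1,2\}^E$, the fractional part of $w^Ta/\eta$ is $\sum_i a(e_i)3^{-i}$. Its ternary digits determine $a$.

(b) The nonzero coordinates of a vertex solve a nonsingular $0/1$ system of order at most $n+|\F|\le 2n$. By Cramer's rule they have a common denominator of at most $(2n)!$. Hence, if the $\tilde c$-costs of two vertices differ, they differ by at least $\eta$. On the other hand, $0\le(w-\tilde c)^Tx<\eta$ for every feasible $x$. So a vertex that is not $\tilde c$-optimal is not $w$-optimal.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We now show why $\tilde c$ alone is not enough. Join two triangles $aa'a''$ and $bb'b''$ by a path $apqb$, let $c=0$, and order the edges as
\[
aa',\ \ ap,\ \ aa'',\ \ a'a'',\ \ qb,\ \ b'b'',\ \ bb',\ \ bb'',\ \ pq.
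\]
A feasible point of the bipartite relaxation is determined by its value on $ap$, so the feasible region is a segment. One end $y$ is the perfect matching $\{a'a'',ap,qb,b'b''\}$. The other end $z$ has value $1/2$ on the triangles and $1$ on $pq$. We have $2(y-z)=(-1,2,-1,1,2,1,-1,-1,-2)$, and so
\[
2^{10}\,\tilde c^{\,T}(y-z)=-256+256-64+32+32+8-4-2-2=0.
\]
Thus every feasible point is $\tilde c$-optimal. The uniqueness argument in Section~7 of the arXiv version of \cite{CVV} compares the odd and even edges of a closed walk. It fails here because the walk uses some edges twice, and $2\cdot2^{-i}=2^{-(i-1)}$.

\section{Open questions}

It is asked in \cite{CVV} whether the extremal dual can be replaced by any dual optimum whose sets of positive value are suitably factor-critical. Our proof does not settle this, but it locates the difficulty. Apart from Lemma~\ref{lem:intact}, extremality is used only to make the inequality in Lemma~\ref{lem:hall} strict. The proof also does not address the question in \cite{CVV} about the plain method, which adds cuts found by the Padberg--Rao procedure and discards none. Finally, we do not know whether the factor $\log n$ in Theorem~\ref{thm:main} is needed.

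\end{document}
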